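\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\title{Gallai's path decomposition in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai's conjecture asserts that $\lceil n/2\rceil$ paths suffice to partition the edges of a connected $n$-vertex graph. We prove it for all graphs of maximum average degree at most $6$. In fact $\lfloor n/2\rfloor$ paths suffice, unless the graph is an odd semi-clique on $3$, $5$ or $7$ vertices. This extends the theorems for planar and $K_5$-minor-free graphs, and settles the cases of maximum degree $6$, the projective plane, the torus and the Klein bottle. It follows from a bound for arbitrary connected graphs, which also gives $n/2+3g/5$ paths in Euler genus $g$.
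\end{abstract}

\section{Introduction}

A \emph{path decomposition} of a graph is a partition of its edge set into paths. According to a conjecture of Gallai, recorded by Lov\'asz~\cite{Lov} in 1968, a connected graph on $n$ vertices has such a decomposition with at most $\lceil n/2\rceil$ paths. It is known that $\lfloor 2n/3\rfloor$ paths suffice~\cite{DK}. The conjecture holds under various restrictions on the subgraph induced by the vertices of even degree~\cite{Lov,Pyb,Fan,BS}, for treewidth at most $3$~\cite{BSCL} and for $3$-degenerate graphs~\cite{ZLH3}. It also holds for maximum degree at most $5$~\cite{BP}, and for maximum degree $6$ if no two vertices of degree $6$ are adjacent~\cite{CFL}. Blanch\'e, Bonamy and Bonichon~\cite{BBB} proved it for planar graphs. Building on their configurations, Zhang, Liu and Hong~\cite{ZLH} recently reached all $K_5$-minor-free graphs.

We show that a bound on the density is enough. A graph has \emph{maximum average degree} at most $6$ if every set of $k$ vertices spans at most $3k$ edges.

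\begin{thm}\label{thm:ceil}
Gallai's conjecture holds for all connected graphs of maximum average degree at most $6$.
\end{thm}

This class contains the graphs of maximum degree at most $6$, the unions of three forests, and the graphs that embed in the projective plane, the torus or the Klein bottle. By Mader's theorem~\cite{Mad}, it also contains the graphs with no subdivision of $K_5$.

A graph with $2r+1$ vertices and more than $2r^2$ edges is called an \emph{odd semi-clique}. It has too many edges to be covered by $r$ paths. Bonamy and Perrett~\cite{BP} asked whether $\lfloor n/2\rfloor$ paths suffice for all other connected graphs. We call the odd semi-cliques on $3$, $5$ or $7$ vertices \emph{exceptional}.

\begin{thm}\label{thm:floor}
Let $G$ be a connected $n$-vertex graph of maximum average degree at most $6$. If $G$ is not exceptional, then it decomposes into at most $\lfloor n/2\rfloor$ paths.
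\end{thm}

The only exceptional graphs with at most $3n-6$ edges are $K_3$ and $K_5$ minus an edge. Thus Theorem~\ref{thm:floor} contains the main theorems of~\cite{BBB} and~\cite{ZLH}. Our proof uses neither of them.

We obtain it from a statement with no sparsity assumption. Let $e(X)$ be the number of edges spanned by a vertex set $X$. Call $X$ \emph{dense} if $e(X)>3|X|$, and put
\[
\ex(X)=\left\lfloor \frac{2e(X)-7|X|+15}{5}\right\rfloor .
\]
Let $\eps(G)\ge 0$ be the maximum of $\sum_i\ex(X_i)$ over all families of disjoint dense sets of $G$, the empty family included.

\begin{thm}\label{thm:main}
Every connected $n$-vertex graph $G$ that is not exceptional decomposes into at most $(n+\eps(G))/2$ paths.
\end{thm}

Theorem~\ref{thm:floor} is the case with no dense set. Theorem~\ref{thm:ceil} follows from it, after adding a pendant edge if the graph is exceptional.

\begin{cor}
Let $G$ be a connected $n$-vertex graph that is not exceptional.
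\begin{itemize}
\item If every set of $k$ vertices spans at most $\max\{3k,(7k-11)/2\}$ edges, then $G$ decomposes into at most $\lfloor n/2\rfloor$ paths.
\item If $G$ has Euler genus $g$, then it decomposes into at most $n/2+3g/5$ paths.
\end{itemize}
\end{cor}

\begin{proof}
In the first case $\eps(G)=0$. In the second, let $X$ be a dense set inducing a graph of Euler genus $g_X$. Then $e(X)\le 3|X|-6+3g_X$, so $\ex(X)\le 6g_X/5$. The Euler genera of disjoint subgraphs sum to at most $g$~\cite[Section~4.4]{MT}.
\end{proof}

The proof starts from Lov\'asz's decomposition into paths and cycles, and minimizes the number of cycles. In Section~\ref{sec:stuck} we show that a path which cannot absorb a cycle contributes at least five chords or equivalent sections, unless the cycle is very short. So in a sparse graph few paths meet the region around a cycle. In Section~\ref{sec:mce} we show that such a region can be deleted, its vertices paying for these paths. Section~\ref{sec:end} combines the two facts. The constant five limits this argument to average degree about $7$, and the full conjecture remains open.

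Several tools have earlier sources. Paying for paths with deleted vertices is the principle behind the reducing subgraphs of~\cite{BSCL}. Our rotations are those of Lov\'asz~\cite{Lov} and Thomason~\cite{Tho}. Making a vertex odd in order to extend a path from it is a device used throughout~\cite{BBB}.

\section{Preliminaries}

Graphs are finite and simple unless we call them multigraphs. A \emph{decomposition} is a partition of the edges into paths and cycles, called its \emph{members}. Two subgraphs \emph{meet} if they share a vertex. We write $P[x,y]$ for the section of a path $P$ between $x$ and $y$. The proof of Theorem~\ref{thm:main} relies on two published results.

\begin{thm}[Lov\'asz~\cite{Lov}]\label{thm:lov}
Every $n$-vertex graph has a decomposition with at most $\lfloor n/2\rfloor$ members.
\end{thm}

\begin{thm}[Thomason~\cite{Tho}]\label{thm:tho}
Let $f,f'$ be two edges of a $4$-regular multigraph with at least three vertices. The number of partitions of its edges into two Hamilton cycles, with $f$ and $f'$ in the same cycle, is even.
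\end{thm}

Letting $f'$ range over the three other edges at one end of $f$ shows that the total number of partitions into two Hamilton cycles is even too.

Let $C$ be a cycle and $R$ a path or a cycle, edge-disjoint from $C$ and meeting it. The pair $(C,R)$ is \emph{stuck} if $C\cup R$ has no decomposition into two paths. The vertices of $C$ cut $R$ into \emph{pieces}. A piece with both ends on $C$ is a \emph{segment}. A segment is a \emph{chord} if it is a single edge, and a \emph{detour} otherwise. If $R$ is a path, its sections before the first and after the last vertex on $C$ are its \emph{legs}; they may be trivial.

A \emph{flip} of $(C,R)$ is a decomposition $(C',R')$ of $C\cup R$ in which $C'$ is a cycle. By parity, $R'$ is a cycle if $R$ is one, and otherwise it is a path with the same ends as $R$. A flip of a stuck pair is stuck. A detour is \emph{loose} if it lies in $C'$ for some flip.

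Suppose that $R$ is a cycle with a vertex outside $C$. We may \emph{open} $R$ into a path by splitting this vertex into two leaves. In a decomposition of the new union into two paths, these leaves lie on different paths, by parity. Hence such a decomposition, like a flip, carries over to $(C,R)$. In particular, opening preserves stuckness.

\section{Stuck pairs}\label{sec:stuck}

This section is devoted to the following lemma. It was known that a stuck path has at least two chords~\cite{BSCL}, and item (ii) was known for at most four segments~\cite{CFL}.

\begin{lem}\label{lem:stuck}
Let $(C,P)$ be stuck, where $P$ is a path whose first and last vertices on $C$ are $a$ and $b$.
\begin{itemize}
\item[(i)] $P$ has at least four chords.
\item[(ii)] If $P$ has at most five segments, then $V(P[a,b])=V(C)$.
\item[(iii)] If $P$ has at least six segments, then it has at least five chords or a loose detour.
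\item[(iv)] If $P$ has exactly five chords, at least one detour and no loose detour, then its first or its last segment is a detour.
\end{itemize}
\end{lem}

Put $W=V(C)\cap V(P)$, and call \emph{arcs} the sections of $C$ between consecutive vertices of $W$. A flip only redistributes the arcs and segments. It preserves $W$, $a$, $b$ and the legs. We number the chords along $P$ and write them $t_ih_i$, where the \emph{tail} $t_i$ comes before the \emph{head} $h_i$.

\subsection{Rotations}

For the moment we do not assume that $(C,P)$ is stuck. A \emph{position} $(A,B,pq)$ is a partition of $E(C)\cup E(P[a,b])$ into
\begin{itemize}
\item a path $A$ from $p$ to $a$ with vertex set $V(C)$,
\item a path $B$ from $q$ to $b$ with vertex set $V(P[a,b])$, and
\item an edge $pq$ with both ends on $C$.
\end{itemize}
We read $A$ starting from $p$, and $B$ starting from $q$.

Suppose that $p$ lies on $B$ and that its predecessor $q'$ on $B$ lies on $C$. The \emph{$B$-step} (made \emph{at} $p$) leads to the position $(A,B+pq-pq',pq')$. It reverses the part of $B$ before $p$. Otherwise the step \emph{fails}. In that case take $A$ and $B+pq$ if $p\notin V(B)$, and take $A+pq'$ and $B+pq-pq'$ if $q'\notin V(C)$. Adding the legs gives a decomposition of $C\cup P$ into two paths.

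The \emph{$A$-step} is defined symmetrically. It reverses the part of $A$ before $q$, and it never fails. Each step is its own inverse.

Let $p_0$ be a neighbor of $q_0=a$ on $C$. Start from $(C-ap_0,P[a,b],p_0q_0)$ and alternate the two steps, beginning with a $B$-step. This produces new ends $q_1,p_1,q_2,p_2,\dots$ in turn. If no step fails, the sequence of positions is periodic, and we call it the \emph{$a$-orbit}. The two choices of $p_0$ give the same orbit in opposite directions, since an $A$-step exchanges the two initial positions. An edge is \emph{active} if it occurs as $pq$ in the orbit. Active edges have both ends in $W$, and the other edges never move.

\begin{claim}\label{cl:four}
In each position of the $a$-orbit, both $A$ and $B$ contain at least four active edges.
\end{claim}

\begin{proof}
We argue for $B$; the argument for $A$ is symmetric. As the graph is simple, $p_{i+1}\ne p_i$ and $q_{i+1}\neq q_i$. After the $A$-step at $q_{i+1}$, the predecessors of $q_{i+1}$ and $q_{i+2}$ on $A$ are $p_i$ and $p_{i+2}$. Hence also $p_{i+2}\ne p_i$.

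Suppose that $B$ has $c\le3$ active edges. Deleting them cuts $B$ into $c+1$ \emph{blocks}, which are the same throughout the orbit. A $B$-step reverses the first $d$ blocks for some $d\le c$, called its \emph{depth}. Depth $c$ occurs, because the last active edge must move. Two steps of depth $d$ with only smaller depths between them are made at the same vertex, so at least two $B$-steps separate them. It follows that $c=3$, and that the word of depths between consecutive occurrences of $3$ is $12$, $21$ or $121$.

Just after a step of depth $3$, write
\[
B=x\cdots x'\mid y\cdots y'\mid w\cdots w'\mid z\cdots,\qquad A=z\,z_1\cdots .
\]
The next ends, alternately of $B$ and of $A$, are
\[
12:\ x,y,x',w,y',z;\qquad 21:\ x,w,y',x',y,z;\qquad 121:\ x,y,x',w,y',x,y,z.
\]
After the first $A$-step, the neighbors of $z$ on $A$ are $z_1$ and $x$, and they remain so until $z$ is an end again. The last $A$-step is not made at $x$. So it is made at $z_1$, and afterwards $A$ begins with $z\,x$.

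For the word $121$, this gives $z_1=y$ and $A=z\,y\,x\cdots$. After two $A$-steps, $x$ is the predecessor of $z$. The third is made at $y'\ne z$, so it cannot produce the end $x$. Thus $121$ does not occur.

Reversing the orbit if necessary, we may assume that $12$ occurs. Then $x\ne x'$ and $A=z\,\alpha\,y\,x\,\beta$ for some sequences $\alpha,\beta$. If $x'$ were in $\alpha$, then $x$ would still follow $z$ after two $A$-steps, and the third would have to be made at $x$. Hence $\beta=\beta_1\,w\,x'\,\beta_2$, and the three $A$-steps transform
\begin{equation}\label{eq:hex}
z\,\alpha\,y\,x\,\beta_1\,w\,x'\,\beta_2\qquad\text{into}\qquad z\,x\,\beta_1\,w\,\alpha\,y\,x'\,\beta_2 .
\end{equation}
After the next step of depth $3$ we have $B=w'\cdots w\mid x'\cdots x\mid y\cdots y'\mid z\cdots$. The last $A$-step of the next word must be made at $x$, so this word is again $12$. In it, $x'$ and $w$ play the roles of $y$ and $x'$. By the left side of~\eqref{eq:hex}, it requires $x'$ to come before $w$ on $A$. This contradicts the right side.
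\end{proof}

The active edges of $P[a,b]$ are chords. This proves Lemma~\ref{lem:stuck}(i), in the following more precise form.

\begin{obs}\label{obs:three}
If $P$ has at most three chords, then $C\cup P$ decomposes into two paths, one of which contains a path with vertex set $V(C)$.
\end{obs}

From now on $(C,P)$ is stuck, so no step fails. We say that the $a$-orbit \emph{reaches} $b$ if $b$ is incident with an active edge. Then $p=b$ in some position. The cycle $B+pq$ and the path $A$ extended by both legs form a flip, which we call a \emph{swap}. Its cycle has vertex set $V(P[a,b])$ and contains every detour of $P$.

The first steps of the orbit give three rules.
\begin{itemize}
\item[(R1)] Each neighbor $p_0$ of $a$ on $C$ is a head $h_i$, and then $q_1=t_i$.
\item[(R2)] The vertex $p_1$ is the neighbor of $t_i$ on the path $C-a$ on the side of $h_i$. It is a tail $t_j$ with $j<i$ or a head $h_j$ with $j>i$. The other end of this chord is $q_2$.
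\item[(R3)] The vertex $p_2$ is the neighbor of $q_2$ on $C-a$ on the side of the edge $p_1q_1$. The edge $p_2q_3$ is a third chord of $P$.
\end{itemize}
To check the last assertion, note that only $ap_0$ and $q_1p_1$ have entered $B$ at that time. We have $p_2\notin\{a,p_0,p_1\}$, and $q_1$ comes before $p_1$ on $B$. So $p_2q_3$ is neither of these edges.

Reversing $P$ defines the $b$-orbit, with the same rules and heads and tails exchanged.

\subsection{At most five segments}

\begin{proof}[Proof of Lemma~\ref{lem:stuck}(ii)]
Here $|W|\le6$. By Claim~\ref{cl:four}, $C$ has at least five active edges. They cover at least six vertices or all of $C$, and in either case they cover $W$. So a swap exists.

Suppose that $V(P[a,b])\ne V(C)$. After a swap if necessary, $P$ has a detour. By (i), it has exactly one, and $|W|=6$. Name the vertices of $W$ as $0,\dots,5$ along $P$. By (R1) applied after a swap, the detour is incident with neither $0$ nor $5$. By symmetry it joins $1$ to $2$, or $2$ to $3$. We list the possible cyclic orders of $W$ on $C$.

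Let the detour join $1$ to $2$. By (R1) and simplicity, the neighbors of $0$ on $C$ are in $\{3,4,5\}$ and those of $5$ are in $\{0,2,3\}$. If $05\notin E(C)$, the order is $035214$. Otherwise orient $C$ along the edge from $0$ to $5$. By (R2) for both orbits, $2$ immediately precedes $4$, and $1$ immediately precedes $3$ or $4$. The order is then $052413$.

Let the detour join $2$ to $3$. The neighbors of $0$ are in $\{2,4,5\}$ and those of $5$ are in $\{0,1,3\}$. If $05\notin E(C)$, the order is $021534$ or $023514$. Otherwise $1$ immediately precedes $4$ by (R2), which leaves $051432$, $053142$ and $053214$.

In each case, the table partitions the six arcs and four chords into two paths.
\[
\begin{array}{c|c|cc}
\text{detour}&\text{order on }C&\multicolumn{2}{c}{\text{paths}}\\\hline
12&035214&014352&540321\\
12&052413&032541&501342\\
23&021534&021543&534012\\
23&023514&021453&510432\\
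23&051432&015432&502143\\
23&053142&054213&534102\\
23&053214&053412&540123
\end{array}
\]
Cut the detour at an internal vertex, and extend each path by one leg and one part of the detour. This contradicts stuckness.
\end{proof}

\subsection{Four chords}

\begin{proof}[Proof of Lemma~\ref{lem:stuck}(iii)]
Suppose that $P$ has exactly four chords and no loose detour. It has a detour, so there is no swap. All four chords are active in both orbits. Hence no chord is incident with $a$ or $b$, and $ab\notin E(C)$ by (R1).

Let $\Gamma$ consist of $C-a-b$ and the four chords. The graph $C-a-b$ has two components, each containing a neighbor of $a$. By (R1)--(R3), the component of $\Gamma$ containing either neighbor has at least three chords. So $\Gamma$ is connected. It has $|C|-2$ vertices and $|C|$ edges, so its cycle space over $\mathbb F_2$ has dimension $3$.

Let $(C',P')$ be a flip. The path $P'$ contains all detours of $P$. By (i), its four other segments are chords. Thus $V(C')=V(C)$, and $C'$ has the same edges as $C$ at $a$ and $b$. The set $E(C)\triangle E(C')$ therefore lies in the cycle space of $\Gamma$. It is also \emph{balanced}: at each vertex it has as many chords as edges of $C$.

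Let $\Phi$ be the family of these sets, including $\emptyset$. The arcs, the segments and a new edge $ab$ form a $4$-regular multigraph on $W$. Its partitions into two Hamilton cycles correspond to the flips. By Theorem~\ref{thm:tho}, $\Phi$ has even size and sum zero. In $\mathbb F_2^3$ this forces $|\Phi|\in\{4,8\}$, so $\Phi$ contains a subspace $\{\emptyset,\varphi,\psi,\varphi\triangle\psi\}$ of dimension $2$.

The disjoint sets $\varphi\cap\psi$, $\varphi\setminus\psi$ and $\psi\setminus\varphi$ are balanced, since $2\cdot\mathbf 1_{\varphi\cap\psi}=\mathbf 1_\varphi+\mathbf 1_\psi-\mathbf 1_{\varphi\triangle\psi}$. By simplicity, a nonempty balanced set contains at least two chords. So one of the three sets is empty, and we may assume that $\varphi$ and $\psi$ are disjoint, with two chords each.

Let $t_ih_i$ and $t_jh_j$, with $i<j$, be the chords of $\varphi$ or of $\psi$. By simplicity they are disjoint. The two edges of $C$ that accompany them are $t_it_j$ and $h_ih_j$, because $h_it_j$ would close a cycle in $P'$. Hence the flip reverses $P[h_i,t_j]$.

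A vertex on two chords has both its edges of $C$ in $\varphi\cup\psi$. So each neighbor of $a$ or $b$ on $C$ lies on one chord and one detour. If it lay in a reversed section, its detour would change sides, and (R1) would fail before or after the flip. Thus the neighbors of $a$ are the two vertices $h_j$, those of $b$ are the two vertices $t_i$, and none of them is in a reversed section. In particular $t_2$ is not the first tail of $\varphi$ or $\psi$, so the pairs $\{i,j\}$ are $\{1,2\}$ and $\{3,4\}$. Since both flips turn $C$ into a single cycle,
\[
C=a\,h_2\,h_1\cdots t_2\,t_1\,b\,t_3\,t_4\cdots h_3\,h_4\,a .
\]
Apply (R2) with $p_0=h_2$. The vertex before $t_2$ in this list must be $t_1$, $h_3$ or $h_4$, a contradiction.
\end{proof}

\subsection{Five chords}

\begin{proof}[Proof of Lemma~\ref{lem:stuck}(iv)]
Suppose not, and number the chords from $0$ to $4$, so that $t_0=a$ and $h_4=b$. There is no swap, so neither orbit reaches the opposite end. By (R1) and simplicity, the neighbors of $a$ on $C$ are in $\{h_1,h_2,h_3\}$ and those of $b$ are in $\{t_1,t_2,t_3\}$. The index $j$ in (R2) also lies in $\{1,2,3\}$.

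Call $i$ \emph{double} if $ah_i$ and $bt_i$ are edges of $C$. Some index is double. For a double index $i$, the vertices $h_i$ and $t_i$ are the ends of one component $L$ of $C-a-b$, as otherwise $p_0=h_i$ gives $p_1=b$. By (R2) for both orbits:
\begin{quote}
$(*)$ the second and the penultimate vertex of $L$ are each of the form $t_j$ with $1\le j<i$, or $h_j$ with $i<j\le3$.
\end{quote}
Let $L'$ be the other component.

Suppose that $1$ is double. Write $\{j,l\}=\{2,3\}$, where $h_l$ is the neighbor of $a$ in $L'$. By $(*)$, $L=h_1h_jt_1$, and so $t_j\in L'$. From $p_0=h_1$ we get $q_2=t_j$. Since $p_2\ne b$, rule (R3) shows that $t_j$ is not adjacent to $b$ on $C$. So $l$ is double as well, and $(*)$ applies to $L'$. This excludes $l=2$, for then $t_1,h_3\in L$. Hence $l=3$ and $L'=h_3t_2t_3$. Now $p_2=t_3$. This vertex lies in the part of $B$ that has not yet moved, so it must be a head. Thus $t_3=h_2$, which is false.

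By symmetry, $3$ is not double either. So $2$ is the only double index, and $t_1$ or $h_3$ is an internal vertex of $L$. The ends of $L'$ are therefore $h_1$ and $t_3$. By symmetry, assume that $t_1$ is internal in $L$. By (R2) with $p_0=h_1$, the vertex following $t_1$ on $L$ towards $b$ is $h_3$. By $(*)$, $L$ then ends with $h_3t_2$. From $p_0=h_2$ we get $p_1=h_3$, $q_2=t_3$ and $p_2=b$, a contradiction.
\end{proof}

We end with a consequence for short cycles.

\begin{cor}\label{cor:short}
Let $C$ be a cycle of length at most $6$ in a decomposition, stuck with every other member that meets it. Then at most one other member meets $C$. If one does, then $|C|\ge5$ and this member has at least $|C|-1$ chords.
\end{cor}

\begin{proof}
Let $R$ meet $C$. If $R$ is a path or can be opened, the last assertion follows from Lemma~\ref{lem:stuck}(i) and (ii). If $R$ is a cycle with $V(R)=V(C)$, it is clear. If $R$ is a cycle with $V(R)\subsetneq V(C)$, then opening $C$ gives $|R|\ge5$, and it holds again. Finally, a cycle of length $5$ or $6$ has fewer than $2(|C|-1)$ possible chords.
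\end{proof}

\section{Properties of a minimum counterexample}\label{sec:mce}

Let $G$ be a counterexample to Theorem~\ref{thm:main} with as few edges as possible. Among its decompositions with at most $(n+\eps(G))/2$ members, which exist by Theorem~\ref{thm:lov}, call \emph{optimal} those with the fewest cycles. An optimal decomposition has a cycle, and each of its cycles is stuck with every other member that meets it.

\begin{defn}[Split]
A \emph{split} of order $m$ at $X\subseteq V(G)$ is a partition of $E(G)$ into
\begin{itemize}
\item two nontrivial paths $J,J'$ of $G[X]$;
\item $m$ paths and cycles, among which there are fewer cycles than in an optimal decomposition;
\item a graph $F$ with vertex set $V(G)\setminus X$;
\item zero, one or two edges, called \emph{exits}.
\end{itemize}
The first exit joins an end $u$ of $J$ to a vertex $w$ of $F$. The second joins an end $u'$ of $J'$ to a vertex $w'$ of $F$. If $w=w'$, we require that $w$ is not isolated in $F$.
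\end{defn}

The main result of this section is that splits cannot have small order.

\begin{lem}\label{lem:split}
A split of order $m$ at $X$ with $j$ exits satisfies $2m+4-j>|X|+\eps(G[X])$.
\end{lem}

\subsection{Exceptional components}

\begin{claim}\label{cl:exc}
Let $K$ be an exceptional graph on $2r+1$ vertices. Consider $r+1$ edge-disjoint paths and cycles that meet $K$. Suppose that the first $r$ of them cover $E(K)$, and that the cycles among these lie in $K$. Then the union decomposes into $r+1$ members, none of which is a cycle, except possibly the last original member.
\end{claim}

\begin{proof}
Let $R$ be the last member. We first eliminate the cycles of length $7$ in $K$. Suppose that $R$ has $h\le3$ edges inside $V(K)$. By Observation~\ref{obs:three}, its union with such a cycle decomposes into two paths. One has six edges inside $V(K)$. The other has $h+1$, and we take it as the new $R$. If $K$ has $21$, $20$ or $19$ edges, then initially $h$ is at most $0$, $1$ or $2$, and there are at most $3$, $2$ or $2$ cycles to eliminate. So $h\le3$ whenever it is needed. (If $R$ is initially a cycle, it can be opened because $h\le 2$.)

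Next, as long as possible, replace a cycle lying in $K$ and a member meeting it by two paths. There are still $r+1$ members, all meeting $K$. Suppose that a cycle $C\subseteq K$ remains, and apply Corollary~\ref{cor:short}. If $r=1$, then $C$ is a triangle met by another member, which is impossible. If $r=2$, then $K$ has minimum degree at least $3$, so another member meets $C$. Hence $V(C)=V(K)$ and both other members meet $C$, which is impossible. If $r=3$, then all vertices of $C$ have degree at most $4$ in $K$, but $K$ has at most one such vertex.
\end{proof}

\subsection{Reduction of splits}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The parameter $\eps$ is monotone under subgraphs, and its sum over disjoint subgraphs of a graph is at most its value on that graph. Adding a leaf does not change $\eps$, because removing a leaf from a dense set keeps it dense and increases $\ex$. Put $N=(|V(F)|+\eps(F))/2$. We build a decomposition of $G$ with at most $m+2-j/2+N$ members and fewer cycles than an optimal one. If the lemma fails, this number is at most $(n+\eps(G))/2$, a contradiction.

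To \emph{treat} a proper subgraph of $G$ means to decompose its components as follows. A non-exceptional component is decomposed into paths by the minimality of $G$. An exceptional component on $2r+1$ vertices is decomposed by Theorem~\ref{thm:lov}; counting edges shows that it gets exactly $r$ members. In all cases we keep the $m$ members of the split.

If $j=0$, treat $F$ and add $J$ and $J'$.

If $j=1$, treat $F+uw$. The component containing the leaf $u$ is not exceptional. Extend the path ending at $u$ along $J$, and add $J'$. This gives at most $m+N+3/2$ members.

If $j=2$ and $w,w'$ lie in different components of $F$, give each of these two components its exit as a pendant edge. Treat all components separately, and extend along both $J$ and $J'$. This gives at most $m+N+1$ members.

Suppose that $j=2$ and $w,w'$ lie in the same component. Choose a path $Z$ of $F$ starting at $w'$ such that $w$ has odd degree in $F-E(Z)$. It is trivial if $w$ is already odd. Otherwise it is a path to $w$ if $w\ne w'$, and a single edge if $w=w'$. Treat $F-E(Z)$, extend a path ending at $w$ along $wu$ and $J$, and add the path $J'+u'w'+Z$. Again we have at most $m+N+1$ members.

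It remains to remove the cycles in exceptional components. Each such component $K$ is incident with an edge outside its own $r$ members. If we are in the last case and $w\in V(K)$, take an edge of $J'+u'w'+Z$. Otherwise take an edge of $G$ leaving $V(K)$. Apply Claim~\ref{cl:exc} to each $K$ in turn, using the member that currently contains this edge. The $r$ members of $K$ meet no other exceptional component, so they are intact when its turn comes.
\end{proof}

Here is how splits arise. Let $C$ be a cycle of an optimal decomposition, let $X\supseteq V(C)$, and suppose that $m$ other members meet $X$. Cut $C$ into two paths, and put the members avoiding $X$ into $F$. This is a split of order $m$ without exits.

Let $uw$ be an edge of a member $R$, with $u\in X$ and $w\notin X$. Call it \emph{free} if $R$ is a cycle, or if $u$ is an end of $R$, or if $R$ is a path whose part beyond $w$ avoids $X$. If $u\in V(C)$, a free edge can be made an exit without changing the order. Indeed, cut $C$ at $u$, remove $uw$ from $R$, and in the third case move the part beyond $w$ into $F$.

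\begin{claim}\label{cl:seven}
Every cycle of an optimal decomposition has length at least $7$.
\end{claim}

\begin{proof}
Suppose that $|C|\le6$, and take $X=V(C)$. By Corollary~\ref{cor:short}, $m\le1$. If $m=0$, then $G=C$ and $|X|\ge4$. This case and the case $m=1$, $|X|=6$ contradict Lemma~\ref{lem:split} with $j=0$. If $m=1$ and $|X|=5$, then $G[X]$ is exceptional, so the other member meeting $X$ leaves $X$. By Lemma~\ref{lem:stuck}(ii), it is a cycle or has a nontrivial leg. So it has a free edge, contradicting Lemma~\ref{lem:split} with $j=1$.
\end{proof}

\section{No minimum counterexample exists}\label{sec:end}

We finish the proof of Theorem~\ref{thm:main} by finding a split that violates Lemma~\ref{lem:split}.

\subsection{The region of a cycle}

Fix an optimal decomposition with a distinguished cycle. A \emph{move} replaces the distinguished cycle $C$ and a member $R$ meeting it by a flip $(C',R')$, and distinguishes $C'$. Moves are reversible and preserve optimality. A \emph{state} is a pair $(\D,C)$ obtained from the initial one by moves.

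Let $X$ be the set of vertices that lie on the distinguished cycle of some state. Put $k=|X|\ge7$ and $e=e(X)$. The number $m$ of other members meeting $X$ is the same in all states. Edges with an end outside $X$ never enter the distinguished cycle, so free edges stay free under moves. Hence any free edge yields a split of order $m$ at $X$ with one exit.

Let $R$ be another member meeting $C$ in some state $(\D,C)$. By Claim~\ref{cl:seven} and Lemma~\ref{lem:stuck},
\begin{quote}
$(**)$ $R$ has at least seven vertices on $C$. It has four chords and a fifth segment contained in $G[X]$.
\end{quote}
Indeed, loose detours lie in $G[X]$. If $R$ is a cycle that cannot be opened, then it has at least seven chords.

Now take any state $(\D,C)$. We order the other members of $\D$ meeting $X$ as $R_1,\dots,R_m$. Let $\mathcal S_i$ be the set of states reached from $(\D,C)$ by moves that involve only edges of $C\cup R_1\cup\dots\cup R_i$. We choose $R_i$ so that it meets the distinguished cycle $C_i$ of some state in $\mathcal S_{i-1}$. This is possible: otherwise $\mathcal S_{i-1}$ would be closed under moves, and no remaining member would meet $X$. Note that $R_i$ is still a member in that state. Cut $R_i$ into pieces at the vertices of $C_i$, and let $s_i$ be the number of pieces that contain an edge of $G[X]$. By $(**)$, $s_i\ge5$.

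\begin{claim}\label{cl:count}
We have $e\ge k+s_1+\dots+s_m$.
\end{claim}

\begin{proof}
Delete from $G[X]$ one edge of each counted piece, and let $U$ be the vertex set of the component containing $C$. It suffices to show that $U=X$, since a connected graph on $X$ with a cycle has at least $k$ edges.

We show by induction on $i$ that the distinguished cycles of $\mathcal S_i$ have all their vertices in $U$. We know this for $C_1,\dots,C_i$. Follow a sequence of moves from $(\D,C)$ within $C\cup R_1\cup\dots\cup R_i$, and suppose that $C'$ is the first distinguished cycle with a vertex outside $U$. It shares at least two vertices with the previous one. So it has a section $Q$ of length at least $2$ whose ends, and no other vertices, are in $U$.

An internal vertex of $Q$ was on no earlier distinguished cycle of the sequence. Its two edges in $Q$ have therefore been in a common member from the start. Thus $Q$ is a section of some $R_l$ with $l\le i$. It lies in a single piece, because $V(C_l)\subseteq U$. So $Q$ has lost at most one edge, and all its vertices are in $U$, a contradiction.
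\end{proof}

\begin{claim}\label{cl:noexit}
Suppose that there is no split of order $m$ at $X$ with one exit. Then $s_i\ge6$ for all $i$. If $R_i$ has a vertex outside $X$, then $s_i\ge7$ and $k\ge8$.
\end{claim}

\begin{proof}
If $R_i$ lies in $G[X]$, then all its segments count, and there are at least six. Suppose that it does not. There is no free edge, so $R_i$ is a path that begins and ends with edges of $G[X]$. Let $I$ and $I'$ be its maximal initial and final sections in $G[X]$. They are disjoint.

If $I$ avoids $C_i$, then the first leg of $R_i$ counts in $s_i$. Suppose that $I$ meets $C_i$, and let $uw$ be the edge following $I$. If $C_i\cup I$ decomposed into two paths, one of them would end at the odd vertex $u$. We could take them as $J$ and $J'$, with exit $uw$. So $(C_i,I)$ is stuck. By Lemma~\ref{lem:stuck}(ii), $I$ has at least six segments, and they all count.

The same holds for $I'$. If neither meets $C_i$, then $s_i\ge5+2$. Otherwise $s_i\ge6+1$. If $k=7$, then both meet $C_i$ and have at least seven vertices, which is impossible.
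\end{proof}

Put $j=1$ if there is a split of order $m$ at $X$ with one exit, and $j=0$ otherwise. Lemma~\ref{lem:split} and the two claims give
\begin{equation}\label{eq:main}
2m+4-j>k+\eps(G[X])\qquad\text{and}\qquad e\ge k+(6-j)m .
\end{equation}

Suppose that $X$ is dense. Then $k\ge8$, so $m\ge3$ by the first inequality. The second gives
\[
\eps(G[X])\ge\ex(X)\ge 2m-k+3+\left\lfloor \frac{2(1-j)m}{5}\right\rfloor\ge 2m-k+4-j,
\]
which contradicts the first. Hence $e\le3k$, and~\eqref{eq:main} leaves only
\[
j=0,\ (k,m)\in\{(7,2),(9,3)\}\qquad\text{or}\qquad j=1,\ (k,m)\in\{(8,3),(10,4)\},
\]
with $\eps(G[X])=0$ in each case.

\subsection{The four remaining cases}

A dense set $Y$ with $|Y|\le12$ has $\ex(Y)\ge1$. So $X$ has no dense subset. Moreover, in any state $(\D,C)$, each $R_i$ has at least seven vertices in $X$. As $k\le10$, it meets $C$, and $(**)$ applies to $(C,R_i)$.

\begin{claim}
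We have $j=1$.
\end{claim}

\begin{proof}
If $(k,m)=(7,2)$, then $e\ge19$. By Claim~\ref{cl:noexit}, no member leaves $X$. So $G=G[X]$ is exceptional, a contradiction.

If $(k,m)=(9,3)$, then $e=27$ and every $s_i$ is $6$. Again $G=G[X]$. Its minimum degree is at least $3$, since no set of eight vertices is dense. Consider any state $(\D,C)$. A member with $h$ vertices outside $C$ has at least $6+h$ edges, and each vertex outside $C$ lies on at least two members. So
\[
27\ge |C|+18+2(9-|C|).
\]
Thus $|C|=9$ in every state, and each other member $P$ is a path on seven vertices.

Let $a,b$ be the ends of $P$. A swap would give a state with a cycle of length $7$, so there is none. The at least five edges of $C$ that are active in the $a$-orbit therefore form a section of $C$ with vertex set $V(P)\setminus\{b\}$. The vertex $a$ is internal in this section. Symmetrically, $V(P)\setminus\{a\}$ is the vertex set of a section of $C$. So $b$ is adjacent on $C$ to both ends of the first section. This gives $|C|=7$, a contradiction.
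\end{proof}

\begin{claim}\label{cl:span}
Some state $(\D,C)$ has $V(C)=X$.
\end{claim}

\begin{proof}
Take any state. Let $\Gamma$ be the union of $C$ and, for each $R_i$, the five segments given by $(**)$. Then $|E(\Gamma)|\ge|V(\Gamma)|+5m$, with equality only if these segments are internally disjoint.

Let $(k,m)=(10,4)$. Since $|E(\Gamma)|\le3|V(\Gamma)|$, equality holds and $\Gamma=G[X]$. A vertex outside $C$ would have degree $2$ in $\Gamma$, and the other nine would form a dense set. So $V(C)=X$.

Let $(k,m)=(8,3)$, and suppose that $C$ misses a vertex $v\in X$, which lies on $h$ of the chosen segments. Then $e(X\setminus\{v\})\ge22-h$ and $24\ge e\ge22+h$. Hence $e(X\setminus\{v\})\ge20$, and $v$ is the only vertex of degree at most $4$ in $G[X]$. So $v$ does not depend on the state. Any state whose distinguished cycle contains $v$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
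Take a state as in Claim~\ref{cl:span}. As $2m+2=k$, Lemma~\ref{lem:split} forbids splits of order $m$ at $X$ with two exits. No detour is loose, so each $R_i$ has at least five chords. Let $\mathcal T$ be the set of those with exactly five. If $(k,e)=(8,24)$, then $|\mathcal T|\ge2$. Otherwise $(k,e)$ is $(8,23)$ or $(10,30)$, and $|\mathcal T|=m$.

Let $R\in\mathcal T$. If $R$ is a path, Lemma~\ref{lem:stuck}(iv) lets us assume that its first segment $Q$ is a detour. Its first leg is then trivial. Otherwise the two edges of $R$ at the first vertex of $Q$ would serve as two exits, with the rest of the leg moved into $F$. If $R$ is a cycle, let $Q$ be any of its detours.

In both cases the edges of $R$ outside $Q$ form a path. If $Q$ had two or more internal vertices, its end edges would serve as two exits, with its other edges moved into $F$. So $Q$ has a single internal vertex $w_R$.

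Now try the first edges of these detours, for two members of $\mathcal T$, as exits. This gives a split unless the two vertices $w_R$ coincide and are isolated in $F$. Hence all $w_R$ are equal to one vertex $w$, and every member through $w$ meets $X$. The set $X\cup\{w\}$ spans at least $e+2|\mathcal T|>3(k+1)$ edges, so $\eps(G[X\cup\{w\}])\ge1$. It also admits a split of order $m$ without exits. Lemma~\ref{lem:split} gives $2m+4>k+2$, a final contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Lov} L. Lov\'asz. On covering of graphs. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 231--236.
\bibitem{DK} N. Dean and M. Kouider. Gallai's conjecture for disconnected graphs. \emph{Discrete Math.} 213 (2000), 43--54.
\bibitem{Pyb} L. Pyber. Covering the edges of a connected graph by paths. \emph{J. Combin. Theory Ser. B} 66 (1996), 152--159.
\bibitem{Fan} G. Fan. Path decompositions and Gallai's conjecture. \emph{J. Combin. Theory Ser. B} 93 (2005), 117--125.
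\bibitem{BS} F. Botler and M. Sambinelli. Towards Gallai's path decomposition conjecture. arXiv:1911.04546.
\bibitem{BSCL} F. Botler, M. Sambinelli, R. S. Coelho and O. Lee. On Gallai's and Haj\'os' conjectures for graphs with treewidth at most 3. arXiv:1706.04334.
\bibitem{ZLH3} J. Zhang, Q. Liu and Y. Hong. Gallai's conjecture for 3-degenerated graphs. \emph{Discrete Math.} 347 (2024).
\bibitem{BP} M. Bonamy and T. J. Perrett. Gallai's path decomposition conjecture for graphs of small maximum degree. \emph{Discrete Math.} 342 (2019), 1293--1299.
\bibitem{CFL} Y. Chu, G. Fan and Q. Liu. On Gallai's conjecture for graphs with maximum degree 6. \emph{Discrete Math.} 344 (2021), 112212.
\bibitem{BBB} A. Blanch\'e, M. Bonamy and N. Bonichon. Gallai's path decomposition in planar graphs. arXiv:2110.08870.
\bibitem{ZLH} J. Zhang, Q. Liu and Y. Hong. Gallai's path decomposition conjecture for $K_5$-minor-free graphs. arXiv:2611.21673.
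\bibitem{Mad} W. Mader. $3n-5$ edges do force a subdivision of $K_5$. \emph{Combinatorica} 18 (1998), 569--595.
\bibitem{MT} B. Mohar and C. Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.
\bibitem{Tho} A. G. Thomason. Hamiltonian cycles and uniquely edge colourable graphs. \emph{Ann. Discrete Math.} 3 (1978), 259--268.
\end{thebibliography}

\end{document}
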